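\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand{\FCA}{\mathbf{FCA}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\MN}{\mathrm{MN}}
\newcommand{\dir}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand\myparagraph[1]{\par\medskip\noindent\textbf{#1.}}

\title{A Short Proof of Universality for\\ Freezing Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Many growth processes are described by cellular automata in which a cell never returns to a state it has left. These are the \emph{freezing} cellular automata (FCA). Becker, Maldonado, Ollinger and Theyssier showed that a single FCA, with five states, two changes per cell and von Neumann neighborhood, simulates every two-dimensional FCA.

We give a simpler proof of this theorem. Every freezing rule is computed by a circuit, made of one kind of gate, in which no value ever decreases along an orbit. Irreversible hardware can therefore run this circuit as it is. One linear equation per wire settles the timing, and the universal rule takes four lines. The same argument gives the two variants of the theorem with one change per cell: two states in dimension 3, and four states with Moore neighborhood.
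\end{abstract}

\section{Introduction}

Cellular automata (CA) with irreversible local changes go back to the growth rules of Ulam~\cite{ulam}. They include bootstrap percolation and `life without death', and were gathered under the name of \emph{freezing} CA in~\cite{GOT}; see~\cite{OT,cold} for their dynamics and complexity. Intrinsic universality, the ability of one CA to reproduce all others up to rescaling, is another classical subject~\cite{ollinger}. Since Banks~\cite{banks}, the usual way to obtain it in the plane has been to lay out one Boolean circuit per simulated cell and to use it again at every step.

This method seems unavailable to a freezing CA. A gate that has fired stays fired, whereas the encoding of a configuration must not depend on its past. Becker, Maldonado, Ollinger and Theyssier~\cite{BMOT} nevertheless obtained intrinsically universal freezing CA. They first reduce the simulated CA to the von Neumann neighborhood. They then build pattern detectors from three kinds of gates and arrange them in macro-cells, where outputs are fed back to the detectors to erase the memory of which one fired. Delays are to be adjusted by zigzags, which are not detailed. Finally they sketch an automaton with eleven states and compress it to five. We are not aware of any other proof.

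In this paper we prove the three universality theorems of~\cite{BMOT}, with the same parameters, from one observation: a Boolean quantity which lies between the present and the next value of a non-decreasing bit is itself non-decreasing. It turns the simulated rule into an ordinary layered circuit whose values never decrease, so that there is no memory to erase. We need one kind of gate, no reduction of the neighborhood and no compression of states. A single formula gives the content of the simulator at all times. The proof uses no external result.

Several ingredients come from~\cite{BMOT}: the unary coding of states, wires that burn like fuses, the detection of a pattern by one conjunction and one disjunction, and the three ways of crossing wires (two changes in a cell, the third dimension, diagonals). Closing a layered circuit into a loop is standard, see for instance~\cite{RT}. Our gate is the majority with one negated input, known in logic synthesis as $\mathrm{RM}_3$~\cite{RM3}, and our requirement on circuits is in the spirit of hazard-free switching~\cite{huffman}.

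Section~\ref{sec:defs} recalls the definitions. Section~\ref{sec:constr} presents the construction and states the theorems. The appendices contain the proof of a drawing lemma and the three local rules.

\section{Definitions}
\label{sec:defs}

A \emph{cellular automaton} $F=(d,Q,V,f)$ consists of a dimension $d$, a finite set of states $Q$, a finite neighborhood $V\subset\Z^d$, which we may assume to contain $0$, and a local function $f:Q^V\to Q$. It acts on $Q^{\Z^d}$ by $F(c)_z=f(c|_{z+V})$. The von Neumann neighborhood is $\VN_d=\{0,\pm e_1,\dots,\pm e_d\}$ and the Moore neighborhood is $\MN_2=\{-1,0,1\}^2$. We write \dir E, \dir N, \dir U for the directions $e_1,e_2,e_3$ and \dir W, \dir S, \dir D for their opposites. The truth value of a statement $P$ is denoted by $[P]\in\{0,1\}$.

\begin{definition}[Freezing CA]
$F$ is \emph{freezing} if $Q$ has a partial order $\preceq$ such that $F(c)_z\preceq c_z$ for all $c$ and $z$. It is \emph{$k$-change} if no cell changes state more than $k$ times in any orbit.
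\end{definition}

$\FCA^d$ is the class of freezing CA of dimension $d$, and $\FCA_V$ is the class of those with neighborhood $V$. The notion of simulation is the context-sensitive one of~\cite{BMOT}.

\begin{definition}[Simulation]
\label{def:sim}
Let $F$ and $G$ have dimension $d$ and state sets $Q_F$ and $Q_G$. Then $G$ \emph{simulates} $F$ if there are $T\ge1$, a rectangular block $B\subset\Z^d$ with size vector $b$, a finite set $C\subset\Z^d$ containing $0$, and a map $\phi:Q_F^C\to Q_G^B$, such that the map $\bar\phi$ given by
\[\bar\phi(c)_{bz+r}=\phi(c|_{z+C})_r\qquad(z\in\Z^d,\ r\in B)\]
is injective and satisfies $\bar\phi\circ F=G^T\circ\bar\phi$. We call $G$ \emph{$\FCA^d$-universal} if it simulates every $F\in\FCA^d$.
\end{definition}

\section{Constructing Universal FCA from One Gate}
\label{sec:constr}

Fix $F=(d,Q,V,f)\in\FCA^d$, with $d\in\{2,3\}$ and $V$ arbitrary. Number the states $1,\dots,m$ along a linear extension of the freezing order, so that $F(c)_z\le c_z$. We turn $F$ into a network of gates, draw the network on the grid, and follow its evolution.

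\myparagraph{Persistent Predicates}
A \emph{predicate} is a map $p:Q^{\Z^d}\to\{0,1\}$ that depends on finitely many cells. It is \emph{persistent} if $p\le p\circ F$. The \emph{thresholds}
\[\theta_{k,z}(c)=[c_z\le k]\qquad(0\le k\le m,\ z\in\Z^d)\]
are persistent, and they include the constants $0$ and $1$. Translates, conjunctions and disjunctions of persistent predicates are persistent. The key observation is that, for a threshold $\theta$,
\begin{equation}
\label{eq:sandwich}
\theta\le p\le\theta\circ F\quad\Longrightarrow\quad p\text{ is persistent.}
\end{equation}
Indeed, the first inequality gives $\theta\circ F\le p\circ F$.

\myparagraph{The Gate}
Our only gate is
\[\tau(a,b,a')=[a+a'>b]=\begin{cases}a\vee a'&\text{if }b=0,\\ a\wedge a'&\text{if }b=1.\end{cases}\]
For a pattern $u\in Q^V$, consider the persistent predicates
\[A_u=\bigwedge_{y\in V}\theta_{u_y,\,y}\qquad\text{and}\qquad I_u=\bigvee_{y\in V}\theta_{u_y-1,\,y}.\]
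We have $c|_V=u$ exactly when $A_u(c)=1$ and $I_u(c)=0$. Let $\theta=\theta_{k,0}$. Then
\[\tau(A_u\vee\theta,\,I_u,\,\theta)=\theta\vee(A_u\wedge\neg I_u)=\theta\vee[c|_V=u],\]
and since $\theta\le\theta\circ F$ we get
\begin{equation}
\label{eq:formula}
\theta\circ F=\theta\vee\bigvee_{u\,:\,f(u)\le k}\tau(A_u\vee\theta,\,I_u,\,\theta).
\end{equation}
Each term on the right lies between $\theta$ and $\theta\circ F$, so it is persistent by~\eqref{eq:sandwich}. Hence \emph{every subformula of the right-hand side is persistent}.

Write each binary $\vee$ and $\wedge$ as a gate $\tau$ with a constant middle input. The formula becomes a tree of gates whose leaves are thresholds. By repeatedly replacing a leaf $p$ with $\tau(p,p,p)=p$, we put all leaves at the same depth $H$, the same for all $k$.

\myparagraph{The Network}
For each $k$ and $z$, take the translated tree that computes $\theta_{k,z}\circ F$, and call its root $(k,z)$. Replace every leaf $\theta_{j,y}$ by a wire coming from the root $(j,y)$. The resulting network is periodic, with finitely many gates and wires up to translation. Every gate has three incoming wires. It also has an outgoing one, because $\theta$ occurs as a leaf in~\eqref{eq:formula}.

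Give the root $(k,z)$ the \emph{label} $\theta_{k,z}$ and the \emph{level} $0$. The label of any other gate is the predicate it computes, and its level is its height in the tree, between $1$ and $H-1$. All labels are persistent, and every wire raises the level by $1$ modulo $H$. If a gate with label $p$ is fed by gates with labels $p_1,p_2,p_3$, then
\begin{equation}
\label{eq:labels}
\tau(p_1,p_2,p_3)=\begin{cases}p\circ F&\text{for a root,}\\ p&\text{otherwise.}\end{cases}
\end{equation}

\myparagraph{Wires are Coils}
We want all wires to have the same length. To this end each wire winds many times while it drifts towards its target (Figure~\ref{fig:coil}). Its length can then be prescribed independently of its endpoints, which is also why the size of $V$ plays no role.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9]
\draw[->] (0,0)--(1.4,0)--(1.4,1)--(0.7,1)--(0.7,0.2)--(2.3,0.2)--(2.3,1.2)--(1.7,1.2)--(1.7,0.4)--(3.2,0.4)--(3.2,1.4)--(2.7,1.4)--(2.7,0.6)--(4.7,0.6);
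\node[draw,fill=white] at (-0.25,0) {$\tau$};
\node[draw,fill=white] at (4.97,0.6) {$\tau$};
\end{tikzpicture}
\caption{A wire in dimension 2.}
\label{fig:coil}
\end{figure}

\begin{lemma}[Drawing lemma]
\label{lem:draw}
For some integers $M$ and $L$, the network can be drawn in $\mathbb R^d$ so that translation by $z$ in the network is translation by $Mz$ in the drawing, and the following hold.
\begin{enumerate}
\item Gates are distinct points of $(10\Z)^d$. Wires are chains of axis-parallel segments with bends in $(10\Z)^d$, and they all have length $L$.
\item The headings of a wire start with \dir E and follow the cycle \dir E, \dir N, \dir W, \dir S if $d=2$, and \dir E, \dir N, \dir U, \dir W, \dir S, \dir D if $d=3$. The inputs $a,b,a'$ of a gate arrive on its sides \dir N, \dir W, \dir S if $d=2$, and \dir U, \dir N, \dir D if $d=3$.
\item The wires leaving a gate start along a common \emph{trunk}, from which they turn off at distinct points. Except at their own gates and along their own trunk, wires meet each other or themselves only if $d=2$, and only at \emph{crossings}: points, other than bends and gates, where a horizontal and a vertical segment intersect.
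\end{enumerate}
\end{lemma}

Each integer point of the drawing is a \emph{node}, except that a crossing counts as two nodes, one per axis. A gate has three predecessors. Every other node is a \emph{wire node} and has one predecessor. Because of the factor $10$, two integer points of the drawing are von Neumann neighbors only if they are consecutive on a wire.

\myparagraph{Encoding and Evolution}
Let $T=HL$. A node $\nu$ lying $i$ steps after a gate of level $j$, with $0\le i<L$, receives the label $p_\nu$ of that gate and the \emph{phase} $jL+i$. The predecessors of a node of phase $s>0$ have phase $s-1$. The nodes of phase $0$ are the roots, and their predecessors have phase $T-1$.

An \emph{assignment} $x$ gives a bit to each node. It is \emph{orderly} if no wire node has a larger bit than its predecessor. Let $R(x)$ be the result of one step of the network seen as an ordinary circuit: each wire node copies its predecessor, and each gate applies $\tau$ to its predecessors. For a configuration $c$ of $F$ and $0\le t\le T$, define
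\begin{equation}
\label{eq:orbit}
x_c^t(\nu)=\begin{cases}p_\nu(F(c))&\text{if the phase of $\nu$ is less than $t$,}\\ p_\nu(c)&\text{otherwise.}\end{cases}
\end{equation}
Then $R(x_c^t)=x_c^{t+1}$ for $t<T$, by~\eqref{eq:labels}. Indeed, a node of positive phase switches from $c$ to $F(c)$ one step after its predecessors, while the predecessors of a root still refer to $c$ at all times $t<T$. Since labels are persistent, $x_c^t\le x_c^{t+1}$. For the same reason $x_c^t$ is orderly: a wire node has the label of its predecessor and switches later. Finally $x_c^T=x_{F(c)}^0$.

This reduces universality to the verification of a single step.

\begin{lemma}
\label{lem:step}
Let $G$ be a CA of dimension $d$. Suppose that each assignment $x$ is written as a configuration $\conf x$ of $G$ by storing the bit of each node in a cell, over a fixed background, the whole arrangement being $M\Z^d$-periodic. If
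\begin{equation}
\label{eq:step}
G(\conf x)=\conf{x\vee R(x)}\qquad\text{for every orderly }x,
\end{equation}
then $G$ simulates $F$.
\end{lemma}

\begin{proof}
Let $\bar\phi(c)=\conf{x_c^0}$. The block $\{0,\dots,M-1\}^d$ stores finitely many nodes, whose labels depend on a finite set $C\ni0$ of cells, and translating a node by $Mz$ translates its label by $z$. So $\bar\phi$ has the form required in Definition~\ref{def:sim}. It is injective because the roots hold all the bits $\theta_{k,z}(c)$. By the properties of~\eqref{eq:orbit} just listed, $G(\conf{x_c^t})=\conf{x_c^{t+1}}$ for $t<T$. Hence $G^T(\bar\phi(c))=\bar\phi(F(c))$.\qed
\end{proof}

Condition~\eqref{eq:step} is easy to meet. In an orderly assignment, a wire node at $0$ may listen along its wire in both directions, because the wire nodes after it are at $0$ too. One only has to keep it from hearing a gate that it feeds. The appendices do this with three rules that do not depend on $F$, and so prove Theorems~2--4 of~\cite{BMOT}.

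\begin{theorem}
\label{thm:vn}
Some $2$-change automaton in $\FCA_{\VN_2}$ with $5$ states is $\FCA^2$-universal.
\end{theorem}

\begin{theorem}
\label{thm:3d}
Some $1$-change automaton in $\FCA_{\VN_3}$ with $2$ states is $\FCA^3$-universal.
\end{theorem}

\begin{theorem}
\label{thm:moore}
Some $1$-change automaton in $\FCA_{\MN_2}$ with $4$ states is $\FCA^2$-universal.
\end{theorem}

\section{Perspectives}

Lemma~\ref{lem:step} may be of use for the following questions.
\begin{itemize}
\item Are three states enough in Theorem~\ref{thm:vn}? Two are not, since no $1$-change automaton in $\FCA_{\VN_2}$ is universal~\cite{BMOT}.
\item Can `life without death' implement $\tau$, fan-out and crossings with uniform delays? Its universality is left open in~\cite{BMOT}.
\end{itemize}

\section{Appendices}

\subsection{Proof of Lemma~\ref{lem:draw}}

We draw with period $1$ and rational coordinates. Multiplying by $M$, equal to ten times a common denominator, then gives the lemma. Choose one representative of each gate and of each wire up to translation. Place the representative gates at rational points whose coordinates, on each axis, are distinct modulo $1$.

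\myparagraph{Equal lengths}
Let $K$ be a large integer, the same for all wires. Consider a wire that must achieve a displacement $\delta\in\mathbb Q^d$. Its headings run $K$ times through the cycle, and then through part of it, so as to stop at the heading that enters the target on the required side. Give the last segment length $0.4$. Choose the other lengths, equal for equal headings, so that the segments with heading $\pm e_i$ have total length $K/4\pm\delta_i/2$. The wire then has displacement $\delta$ and length $dK/2$. As $K$ grows, the lengths of all segments but the last tend to $1/4$. So for large $K$:
\begin{itemize}
\item[(a)] the last segment of each wire has length in $(0.3,\,0.5)$, and the others have length in $(0,\,0.3)$.
\end{itemize}

\myparagraph{General position}
Along a wire, each coordinate goes alternately up and down. Call its successive extrema, the initial and final values excluded, \emph{turning values}, and regard them as variables. Condition~(a) is open. The length of a wire is an affine function of its turning values, with all coefficients $\pm2$. Keeping the lengths equal to $dK/2$ thus imposes one rational equation per representative wire. These equations involve disjoint sets of at least three variables, so they imply no nontrivial equation in one or two variables. A small rational perturbation therefore preserves the lengths and~(a), and ensures that:
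\begin{itemize}
\item[(b)] on each axis, the turning values of the representative wires and the coordinates of the representative gates are all distinct modulo $1$.
\end{itemize}
In particular, wires turn off a trunk at distinct points.

\myparagraph{Intersections}
Consider the segments contained in a given hyperplane orthogonal to $e_i$. By~(b) there are two possibilities. Either they are translates of the $d-1$ consecutive segments found between two moves of one wire along axis $i$. Or they are \emph{attached} to translates of one gate, that is, they are among the first $d-1$ segments of its outgoing wires or the last $d-1$ segments of its incoming wires. Segments are shorter than $1/2$, so in both cases different translates are disjoint. Hence two segments that meet and lie in a common such hyperplane are consecutive on a wire or attached to the same gate.

If $d=2$, this says that parallel segments meet only at their own gate or along their own trunk. Every bend and every gate is an end of both a horizontal and a vertical segment, so no further segment passes through it. The remaining intersections are therefore crossings.

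If $d=3$, any two segments are orthogonal to a common $e_i$, so only the segments attached to one gate remain to be examined. Put the gate at the origin. Its outgoing wires begin with $0\to(\alpha,0,0)\to(\alpha,\beta,0)$, for distinct values of $\alpha$. Its incoming wires end with
\begin{gather*}
(0,\beta,\gamma)\to(0,0,\gamma)\to0,\qquad(\beta,\gamma,0)\to(0,\gamma,0)\to0,\\
(0,-\beta,-\gamma)\to(0,0,-\gamma)\to0.
\end{gather*}
Here $\alpha$, $\beta$ and $\gamma$ vary with the wire, but always $0<\alpha,\beta<0.3<\gamma$ by~(a). So these paths meet only at the origin and along the trunk.\qed

\subsection{Proof of Theorem~\ref{thm:vn}}

The five states are a \emph{wall}, which never changes, and the pairs $(h,v)\in\{0,1\}^2$. For a cell that is not a wall, let $e,w$ be the $h$-bits of its east and west neighbors, and let $n,s$ be the $v$-bits of its north and south neighbors. A wall contributes $0$. The new state of the cell is the bitwise disjunction of its current state with the pair given by the first line that applies:
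\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c@{\quad}p{7.1cm}@{\quad}l}
\hline
1 & walls to the north and south, and own bit $v=1$ & $(w,\,0)$\\
2 & no adjacent wall, and the west neighbor has $v=1$ & $(\tau(n,w,s),\,0)$\\
3 & an adjacent wall, and an adjacent non-wall on each axis & $(r,r)$, $r=n\vee e\vee s\vee w$\\
4 & otherwise & $(e\vee w,\ n\vee s)$\\
\hline
\end{tabular}
\end{center}
Bits only go from $0$ to $1$, so this CA is freezing and $2$-change.

In $\conf x$, the cells outside the drawing are walls. A node with bit $\beta$ is written $(\beta,0)$ at a gate or on a horizontal stretch, $(0,\beta)$ on a vertical stretch, and $(\beta,\beta)$ at a bend, including the branch points of trunks. A crossing holds its horizontal node in $h$ and its vertical node in $v$. There is one exception: the cell just west of a gate, called its \emph{valve}, is written $(\beta,1)$.

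Whatever $x$ is, line~1 applies exactly to valves, line~2 to gates, line~3 to bends, and line~4 to crossings and the other straight cells. Bits that store no node are unchanged, and the two bits of a bend stay equal. Nodes at $1$ stay at $1$, and a gate receives $\tau$ of its three inputs.

Now let $x$ be orderly and consider a wire node at $0$. It does not hear a gate that it feeds, because a valve ignores its east neighbor and the $v$-bit of a gate is $0$. So it receives the disjunction of its predecessor and of those of its successors that are wire nodes. The latter are at $0$, hence it copies its predecessor. This proves~\eqref{eq:step}, and Lemma~\ref{lem:step} applies.\qed

\subsection{Proof of Theorem~\ref{thm:3d}}

The states are $0$ and $1$, and $1$ never changes. For a cell in state $0$, let $Z$ be the set of directions in which its neighbor is in state $0$; we write such sets as words. The cell turns to $1$ exactly when $Z$ is \emph{firing}, which means that
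\[|Z|=1\qquad\text{or}\qquad Z\in\{\dir{EN},\ \dir{NU},\ \dir{SD},\ \dir{ENU},\ \dir{END}\}.\]
This CA is freezing and $1$-change.

In $\conf x$, each node holds its bit. All other cells are at $1$, except for two squares of $0$s beside each gate. With the gate at the origin, they are
\[\{-1,0\}\times\{-1\}\times\{1,2\}\qquad\text{and}\qquad\{-1,0\}\times\{1\}\times\{-2,-1\}.\]
Let $x$ be orderly. We check~\eqref{eq:step} at each cell in state $0$.

\begin{description}
\item[Squares.] Either $Z$ contains \dir W and another direction, or $Z$ is \dir{EU} or \dir{ED}. The cell stays at $0$.

\item[Gates.] The successor is at $0$, so $Z$ consists of \dir E and the sides of the inputs that are at $0$. The firing sets of this form are \dir{EN}, \dir{ENU} and \dir{END}, where $b=0$ and $a\vee a'=1$, and \dir E, where $b=1$ and $a\wedge a'=1$. So the gate applies $\tau$.

\item[Wire nodes next to a square.] There are five per gate, and they include its three predecessors. The table gives $Z$ for both values of the successor.
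\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
node & predecessor at $0$ & predecessor at $1$\\
\hline
$(0,0,1)$, $(0,0,2)$ & \dir{SU} or \dir{SUD} & \dir S or \dir{SD}\\
$(0,0,-1)$, $(0,0,-2)$ & \dir{ND} or \dir{NUD} & \dir N or \dir{NU}\\
$(0,1,0)$ & \dir{ND} or \dir{NSD} & \dir D or \dir{SD}\\
\hline
\end{tabular}
\end{center}
The sets in the last column are firing and the others are not.

\item[Other wire nodes.] Their successors are wire nodes, hence at $0$. If the predecessor is at $1$, then $Z$ is a singleton, or \dir{EN} at a branch point, so it is firing. If the predecessor is at $0$, then $Z$ is a pair of opposite directions, or \dir{WEN} at a branch point, or one of the six bends of the cycle: \dir{WN}, \dir{SU}, \dir{DW}, \dir{ES}, \dir{ND}, \dir{UE}. None of these is firing.
\end{description}
Lemma~\ref{lem:step} applies.\qed

\subsection{Proof of Theorem~\ref{thm:moore}}

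The states are $0$, $1$, $\square$ and $\star$. A cell in state $0$ or $1$ is a \emph{fuse}. In $\conf x$, a wire node is a fuse holding its bit, a gate is $\square$ if its bit is $0$ and $\star$ if it is $1$, and all other cells are $\square$.

Four nodes are moved at each crossing. With the crossing at the origin, the horizontal nodes $(1,0)$ and $(2,0)$ go one cell north, and the vertical nodes $(0,0)$ and $(0,-1)$ go one cell east (Figure~\ref{fig:cross}). Every node now has a cell of its own, and consecutive nodes are Moore neighbors.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{ccccccc}
\cdot&\cdot&\mathtt v&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\mathtt V&\mathtt H&\mathtt H&\cdot&\cdot\\
\mathtt h&\mathtt h&\mathtt H&\mathtt V&\cdot&\mathtt H&\mathtt h\\
\cdot&\cdot&\cdot&\mathtt V&\cdot&\cdot&\cdot\\
\cdot&\cdot&\mathtt V&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\mathtt v&\cdot&\cdot&\cdot&\cdot
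\end{array}
\]
\caption{The horizontal and the vertical wire at a crossing. Capitals mark the eight fuses with a special shape.}
\label{fig:cross}
\end{figure}

The \emph{shape} of a fuse is the set of directions, among the eight, in which its neighbor is a fuse. A fuse \emph{listens} to the fuses orthogonally adjacent to it, unless its shape is \emph{special}, that is, one of the following up to quarter turns:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
shape & \dir W, \dir N, \dir{NE}, \dir E, \dir{SE} & \dir W, \dir{SW}, \dir{SE} & \dir E, \dir{NW}\\
listens to & \dir W, \dir{NE} & \dir W, \dir{SE} & \dir E, \dir{NW}\\
\hline
\end{tabular}
\end{center}
There are two transitions.
\begin{itemize}
\item A $0$ becomes $1$ if it listens to a $1$ or if its west neighbor is $\star$.
\item A $\square$ becomes $\star$ if its four orthogonal neighbors are fuses and $\tau(n,w,s)=1$, where $n,w,s$ are the states to its north, west and south.
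\end{itemize}
This CA is freezing and $1$-change.

The eight capitals of Figure~\ref{fig:cross} have special shapes, and each listens exactly to its two neighbors on its own wire. No other fuse of $\conf x$ is special. Indeed, a fuse next to a gate has shape \dir W, \dir{NE}, \dir{SE} up to quarter turns, and every remaining shape has at most four directions, at least two of which are among \dir N, \dir E, \dir S, \dir W.

So a wire node hears exactly its predecessor (through $\star$ if this is a gate) and those of its successors that are wire nodes. If $x$ is orderly, a wire node at $0$ therefore copies its predecessor. The only cells $\square$ with four orthogonal fuses are gates, and they apply $\tau$. This proves~\eqref{eq:step}, and Lemma~\ref{lem:step} applies.\qed

\end{document}
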